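\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\Or}{\mathrm O}
\newcommand{\Os}{\mathrm O^{\#}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\eps}{\varepsilon}

\title{Generators for the Monodromy Kernel of Even-Dimensional Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a finite central group, the kernel of the monodromy representation of the universal family of smooth hypersurfaces of even dimension $n\ge2$ and degree $d\ge20$. Two normal generators suffice: the square of a meridian of the discriminant, and one commutator attached to a cycle of nine vanishing spheres. In the proof, we give a presentation by reflections for a central extension of the monodromy group of the Fermat singularity.
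\end{abstract}

\maketitle

\section{Introduction}
In 1986, Beauville \cite{Bea}, building on work of Ebeling \cite{Eb84}, determined the monodromy group of the universal family of hypersurfaces. Let $\U=\U_{d,n}$ be the space of smooth hypersurfaces of degree $d$ in $\mathbb P^{n+1}$, let $X\in\U$, and let $L\subset H_n(X,\Z)$ be the primitive homology. For even $n$, the image $\Gamma$ of the monodromy representation
\[
\rho:\pi_1(\U)\longrightarrow \Or(L)
\]
is an arithmetic group.

The kernel is much less understood. In 1999, Carlson and Toledo \cite{CT} used cyclic covers to prove that, apart from a few small cases, $\ker\rho$ has a Zariski-dense representation into a noncompact semisimple group. In 2009, L\"onne \cite{Lon} found a presentation of $\pi_1(\U)$. Neither result says which loops generate the kernel.

The corresponding problem for Riemann surfaces has a classical answer. By Johnson \cite{Joh}, the Torelli group in genus at least $3$ is normally generated by one bounding pair map, whose support does not grow with the genus. For even-dimensional hypersurfaces there is an obvious candidate. A meridian $\sigma$ of the discriminant acts as a Dehn twist, and hence as a reflection on $L$, so $\sigma^2\in\ker\rho$. However, squared Dehn twists need not generate the symplectic Torelli group of a simply connected $4$-manifold, as Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM} showed in answer to a question of Donaldson. This leads to the following problem.

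\begin{question}\label{question}
Which loops generate the monodromy kernel? Is there a list of normal generators that is independent of the degree and the dimension?
\end{question}

We answer Question \ref{question} for even $n$ and $d\ge20$, up to a finite central group. Put $m=n+1$. The \emph{Pham diagram} is the graph $\Delta$ on $\{1,\dots,d-1\}^m$ in which distinct vertices $v,w$ are adjacent if $\pm(v-w)\in\{0,1\}^m$. The group $\pi_1(\U)$ has standard generators $\sigma_v$, $v\in\Delta$, which are mutually conjugate meridians (see Theorem \ref{thm:lonne}). Write $\langle a,b\rangle=(d-5+a,b,1,\dots,1)$, and let $z_1,\dots,z_9$ be the vertices
\[
\langle1,1\rangle,\ \langle2,1\rangle,\ \langle3,1\rangle,\ \langle4,2\rangle,\ \langle4,3\rangle,\ \langle4,4\rangle,\ \langle3,4\rangle,\ \langle2,3\rangle,\ \langle1,2\rangle.
\]
They form an induced cycle, which lies in a copy of the Dynkin diagram of $x^5+y^5$. We define the \emph{nonagon commutator}
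\[
\nu=\bigl[\sigma_{z_9},\ (\sigma_{z_1}\cdots\sigma_{z_7})\,\sigma_{z_8}\,(\sigma_{z_1}\cdots\sigma_{z_7})^{-1}\bigr].
\]
It is the commutator of two meridians whose vanishing cycles have intersection number zero.

\begin{mainthm}\label{thm:main}
Let $n\ge2$ be even and let $d\ge20$. Let $N$ be the normal closure of $\sigma^2$ and $\nu$ in $\pi_1(\U_{d,n})$. Then $N$ has finite index in $\ker\rho$, and $\ker\rho/N$ is central in $\pi_1(\U_{d,n})/N$.
\end{mainthm}

The proof rests on an algebraic statement. Let $M$ be the lattice with basis $\delta_v$, $v\in\Delta$, where $(\delta_v,\delta_w)$ is $2$ if $v=w$, is $1$ if $v,w$ are adjacent, and is $0$ otherwise. Let $G$ be the group generated by involutions $t_v$, $v\in\Delta$, subject to the following relations:
\begin{enumerate}
\item[(R1)] $(t_vt_w)^3=1$ if $v,w$ are adjacent, and $(t_vt_w)^2=1$ otherwise;
\item[(R2)] $t_u$ commutes with $t_vt_wt_v$ if $u,v,w$ are pairwise adjacent;
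\item[(R3)] $t_{z_9}$ commutes with $t_{z_1}\cdots t_{z_7}t_{z_8}t_{z_7}\cdots t_{z_1}$.
\end{enumerate}
The reflections in the $\delta_v$ satisfy these relations, so $G$ acts on $M$. For (R3), note that $\delta_{z_9}$ is orthogonal to $\delta_{z_1}-\delta_{z_2}+\dots-\delta_{z_8}$.

\begin{mainthm}\label{thm:central}
If $m\ge3$ and $d\ge20$, then the kernel of $G\to\Or(M)$ is central in $G$.
\end{mainthm}

In Section \ref{sec:rigid} we use (R3) to construct an abelian subgroup of $G$ on which most generators act as they do on $M$. This proves centrality for two overlapping parts of $\Delta$ (Proposition \ref{prop:rigid}). In Section \ref{sec:central} we glue the two parts, using a connectivity theorem of Galatius and Randal-Williams \cite{GRW}. In Section \ref{sec:proj} we pass from $M$ to $L$ and prove Theorem \ref{thm:main}.

\begin{remark}
Relations of the form \textup{(R2)} and \textup{(R3)} occur in the presentations of Weyl groups by Cameron--Seidel--Tsaranov \cite{CST} and Barot--Marsh \cite{BM}. Translation subgroups arising from cycles in a diagram were studied by Rowen--Teicher--Vishne \cite{RTV}. Our way of deducing centrality from translations is modelled on the proof that $K_2$ is central in the Steinberg group \cite[\S5]{Mil}. The gluing step uses the standard method for groups acting on simply connected complexes \cite{Bro}.
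\end{remark}

We do not compute the finite group $\ker\rho/N$, and we do not treat odd $n$. We also leave open whether the second generator is needed.

\begin{question}
For even $n$ and large $d$, does the normal closure of $\sigma^2$ have infinite index in $\ker\rho$?
\end{question}

\section{Preliminaries}
Throughout, $m\ge3$ and $d\ge20$. A \emph{lattice} is a free abelian group of finite rank with an even symmetric bilinear form, which may be degenerate. A \emph{root} is a vector $\delta$ with $(\delta,\delta)=2$, and $s_\delta(x)=x-(x,\delta)\delta$ is its reflection. For a lattice $\Lambda$, let $R(\Lambda)$ be the set of roots $\delta$ with $(\delta,\Lambda)=\Z$. Let $\Os(\Lambda)$ be the group of isometries that act trivially on the cokernel of $\Lambda\to\operatorname{Hom}(\Lambda,\Z)$ and preserve the orientation of the maximal negative definite subspaces.

For $\Omega\subset\Delta$, let $M_\Omega$ be the span of the $\delta_v$ and $G_\Omega$ the subgroup of $G$ generated by the $t_v$, for $v\in\Omega$. For the \emph{slab} $\Delta[a,b]=\{v:a\le v_1\le b\}$ we write $M[a,b]$ and $G[a,b]$. We denote the unit vectors of $\Z^m$ by $\eps_1,\dots,\eps_m$, and put $\eps_T=\sum_{i\in T}\eps_i$.

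\subsection{Vanishing lattices}
A \emph{block} is a set of twelve vertices with $(v_1,v_2)\in\{a,a+1\}\times\{1,\dots,6\}$ and all other coordinates fixed. It is a Dynkin diagram of the singularity $x^3+y^7+z^2$. Its lattice, called a \emph{block lattice}, is the unimodular lattice $E_8\oplus H\oplus H$, where $H$ is the hyperbolic plane.

\begin{definition}
A set $S$ of roots in a sublattice $\Lambda\subset M$ is \emph{full} in $\Lambda$ if it spans $\Lambda$, contains the twelve roots $\delta_v$ of some block, and lies in one orbit of $\langle s_\delta:\delta\in S\rangle$.
\end{definition}

Two roots with product $\pm1$ lie in one orbit of the group generated by their reflections. The vanishing lattice of $x^3+y^7+z^2$ is complete in the sense of Ebeling, so his theorem on complete vanishing lattices takes the following form.

\begin{theorem}[{\cite{Eb84}, \cite[\S5.3]{Eb87}}]\label{thm:ebeling}
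If $S$ is full in $\Lambda$, then the reflections in $S$ generate $\Os(\Lambda)$, and the orbit containing $S$ is $R(\Lambda)$.
\end{theorem}

In particular, $G$ maps onto $\Os(M)$.

\begin{lemma}\label{lem:full}
If $\Lambda\subset M$ contains a block lattice $E$, then $R(\Lambda)$ is full in $\Lambda$.
\end{lemma}
\begin{proof}
Write $\Lambda=E\oplus\Lambda_0$ as an orthogonal sum. Let $e,f$ be a standard basis of a summand $H$ of $E$, and let $\alpha$ be a root of $E_8$. For $x\in\Lambda_0$, the vector $x+e+(1-(x,x)/2)f$ is a root whose product with $\alpha+f\in R(E)$ is $1$. These roots, together with $R(E)$, form a full set. Now apply Theorem \ref{thm:ebeling}.
\end{proof}

\subsection{The complex of hyperbolic pairs}
A \emph{hyperbolic pair} is an ordered pair $(e,f)$ of isotropic vectors with product $1$. Let $\mathcal H(\Lambda)$ be the simplicial complex whose simplices are the sets of pairwise orthogonal hyperbolic pairs in $\Lambda$.

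\begin{theorem}[{\cite[Theorem 3.2]{GRW}}]\label{thm:grw}
If a lattice $\Lambda$ contains $H^{\oplus g}$, then $\mathcal H(\Lambda)$ is $\lfloor(g-4)/2\rfloor$-connected.
\end{theorem}

\begin{lemma}\label{lem:trans}
If $\Lambda$ contains $H^{\oplus6}$, then $\Os(\Lambda)$ is transitive on ordered $j$-tuples of pairwise orthogonal hyperbolic pairs, for $j\le3$.
\end{lemma}
\begin{proof}
Two orthogonal hyperbolic pairs are exchanged by an isometry that fixes their orthogonal complement. Apply the connectedness in Theorem \ref{thm:grw} successively to $\Lambda$ and to the complements of the first one and the first two summands of $H^{\oplus6}$. This shows that a product of such exchanges carries any tuple to the standard one. If the product reverses the orientation, compose it with the reflection in a vector of square $-2$ in the fourth summand.
\end{proof}

\subsection{The discriminant complement}
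Let $n$ be even. Choose a small linear perturbation $F$ of $x_1^d+\dots+x_m^d$ with $(d-1)^m$ distinct critical values, as in \cite{HL}. Let $X$ be the projective closure of a regular fibre of $F$, and let $X_\infty$ be its hyperplane section at infinity.

\begin{theorem}[{Pham \cite{Pha}, Hefez--Lazzeri \cite{HL}, L\"onne \cite{Lon}}]\label{thm:lonne}
There is a distinguished system of loops $\sigma_v$, $v\in\Delta$, around the critical values of $F$ with the following properties.
\begin{enumerate}
\item Their vanishing cycles identify $H_n(X\setminus X_\infty,\Z)$, with $(-1)^{n/2}$ times its intersection form, with $M$. The loop $\sigma_v$ acts as $s_{\delta_v}$.
\item The $\sigma_v$ generate $\pi_1(\U)$. In this group, $\sigma_v\sigma_w\sigma_v=\sigma_w\sigma_v\sigma_w$ for adjacent vertices, $\sigma_v\sigma_w=\sigma_w\sigma_v$ for non-adjacent vertices, and $\sigma_u\sigma_v\sigma_w\sigma_u=\sigma_v\sigma_w\sigma_u\sigma_v$ for each suitably ordered triangle.
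\end{enumerate}
\end{theorem}

We will not need the remaining relations of L\"onne's presentation. For involutions satisfying the braid relations, the last relation says that $\sigma_w$ commutes with $\sigma_u\sigma_v\sigma_u$. The three elements are then the images of the transpositions $(14),(24),(34)$ under a homomorphism from $S_4$, so the same commutation holds for every ordering. Hence $t_v\mapsto\sigma_v$ defines a surjection $G\to\pi_1(\U)/N$.

\section{On the Rigidity of Reflections in a Slab}\label{sec:rigid}
In this section we prove the following.

\begin{proposition}\label{prop:rigid}
Let $B=\Delta[1,d-5]$ or $B=\Delta[5,d-1]$. For $g\in G_B$ and $v\in B$, the element $gt_vg^{-1}$ depends only on the root $g\delta_v$.
\end{proposition}

\subsection{Extending translations}
\begin{definition}
A \emph{translation} on $\Omega\subset\Delta$ is a homomorphism $a:M_\Omega\to G$ such that $g\,a(x)\,g^{-1}=a(gx)$ for all $g\in G_\Omega$ and $x\in M_\Omega$.
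\end{definition}

Let $a$ be a translation on $\Omega$, let $u\notin\Omega$, and let $Y$ be the set of neighbours of $u$ in $\Omega$. Assume that $Y$ is nonempty and connected. The lattice $P=\{x\in M_\Omega:(x,\delta_u)=0\}$ is then spanned by
\[
S=\{\delta_w:w\in\Omega\setminus Y\}\cup\{\delta_v-\delta_w:v,w\in Y\text{ adjacent}\}.
\]
For $\alpha\in S$, put $t_\alpha=t_w$ in the first case and $t_\alpha=t_vt_wt_v$ in the second. This element acts as $s_\alpha$, and it commutes with $t_u$ by (R1) and (R2). Therefore the subgroup
\[
P'=\{x\in P:\ a(x)\text{ commutes with }t_u\}
\]
is invariant under $s_\alpha$. This gives the rule
\begin{equation}\label{eq:rule}
x\in P',\quad \alpha\in S,\quad (x,\alpha)=\pm1\quad\Longrightarrow\quad\alpha\in P'.
\end{equation}

\begin{lemma}\label{lem:extend}
Suppose that $P'=P$ and that some $v\in Y$ has a neighbour $w\in\Omega\setminus Y$. Then $a$ extends to a translation on $\Omega\cup\{u\}$.
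\end{lemma}
\begin{proof}
Put $y=a(\delta_w)$, $b=a(\delta_v)$ and $c=t_ubt_u$. Then $t_vyt_v=yb^{-1}=b^{-1}y$, and $t_u$ commutes with $y$. Conjugating $y$ by $t_vt_ut_v=t_ut_vt_u$, we find that $t_v$ commutes with $yc^{-1}=c^{-1}y$. The two expressions for this element give
\[
t_vct_v=cb^{-1}=b^{-1}c.
\]
Thus $c$ commutes with $b$. It also commutes with $a(P)$, because both $b$ and $t_u$ do. Since $M_\Omega=P+\Z\delta_v$, we can extend $a$ to a homomorphism on $M_{\Omega\cup\{u\}}$ by $a(\delta_v-\delta_u)=c$.

The extension is equivariant for $t_u$, which fixes $P$ and exchanges $\delta_v$ with $\delta_v-\delta_u$. It is equivariant for $t_v$ by the displayed formula. For $\alpha\in S$ we have
\[
t_\alpha ct_\alpha=t_u\,a(s_\alpha\delta_v)\,t_u=a(s_{\delta_u}s_\alpha\delta_v)=a\bigl(s_\alpha(\delta_v-\delta_u)\bigr).
\]
As $Y$ is connected, $t_u$, $t_v$ and the $t_\alpha$ generate $G_{\Omega\cup\{u\}}$.
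\end{proof}

\subsection{From the nonagon to a slab}
Put $k=d-5$. Let $O$ be the induced octagon with consecutive vertices
\[
h_1,\dots,h_8=\langle2,1\rangle,\ \langle2,2\rangle,\ \langle2,3\rangle,\ \langle3,4\rangle,\ \langle4,4\rangle,\ \langle4,3\rangle,\ \langle4,2\rangle,\ \langle3,1\rangle.
\]
Thus $z_2,\dots,z_8$ are $h_1,h_8,h_7,\dots,h_3$. No vertex of $O$ is adjacent to $\Delta[1,k]$.

After alternating the signs of the basis, $M_O$ is the root lattice of the affine Weyl group of type $\widetilde A_7$, with null root $\theta=\delta_{h_1}-\delta_{h_2}+\dots-\delta_{h_8}$. This Weyl group acts faithfully on $M_O$, and it maps onto $G_O$ by (R1). For a root $x$, the product $s_{x+\theta}s_x$ is the map $y\mapsto y+(y,x)\theta$, which is additive in $x$. We thus obtain a translation $a$ on $O$ that sends each root $x$ to the image of $s_{x+\theta}s_x$ in $G_O$.

\begin{lemma}\label{lem:slab}
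The translation $a$ extends to $O\cup\{z_1,z_9\}\cup\Delta[1,k]$.
\end{lemma}
\begin{proof}
We add one vertex $u$ at a time and apply Lemma \ref{lem:extend}. In each step $Y$ is connected and has a neighbour in $\Omega\setminus Y$, so we only need to show that $P'=P$.

\textbf{Step (1): the vertices $z_1$ and $z_9$.} For $u=z_1$ we have $Y=\{h_1,h_2\}$. The roots $\delta_{h_1}-\delta_{h_2},\delta_{h_3},\dots,\delta_{h_8}$ form, up to signs, a base of type $\widetilde A_6$ with null root $\theta$. Hence $a(P)$ lies in the group generated by the $t_\alpha$, $\alpha\in S$, and $P'=P$.

For $u=z_9$ we have $Y=\{z_1,h_2,h_3\}$. The same argument gives $P\cap M_O\subset P'$. It remains to treat $\delta_{h_2}-\delta_{z_1}$. The word $\tau=t_{z_2}\cdots t_{z_8}\cdots t_{z_2}$ represents the reflection in $\delta_{h_2}+\theta$, so $a(\delta_{h_2})=\tau t_{h_2}$. Hence
\[
a(\delta_{h_2}-\delta_{z_1})=(t_{z_1}\tau t_{z_1})(t_{z_1}t_{h_2}t_{z_1}).
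\]
The first factor commutes with $t_{z_9}$ by (R3), and the second by (R2).

From now on $t_u$ commutes with $G_O$, so $M_O\subset P'$.

\textbf{Step (2): the first two lines.} Let $y_1,y_2,\dots$ be the sequence
\[
\langle2,1\rangle,\ \langle2,2\rangle,\ \langle1,1\rangle,\ \langle1,2\rangle,\ \langle0,1\rangle,\ \langle0,2\rangle,\ \dots,
\]
continued down to first coordinate $1$. Distinct terms $y_i,y_j$ are adjacent exactly when $|i-j|\le2$, and the first four terms are already present. For $u=y_i$ with $i\ge5$, we have $Y=\{y_{i-2},y_{i-1}\}$. The set $\Omega\setminus Y$ is connected and contains $O$, so its roots lie in $P'$ by \eqref{eq:rule}. So does $\delta_{y_{i-2}}-\delta_{y_{i-1}}$, since its product with $\delta_{y_{i-4}}$ is $1$.

\textbf{Step (3): the other lines.} We add the remaining lines of $\Delta[1,k]$ parallel to $\eps_1$ in the lexicographic order of $(u_m,\dots,u_2)$. Within a line we increase $u_1$. Let $J=\{i\ge2:u_i>1\}$. Then $Y$ consists of the vertices $u-\eps_T$ with $\emptyset\ne T\subset J\cup\{1\}$, where $1\notin T$ if $u_1=1$.

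A completed line $\ell$ meets $Y$ in no vertex, in its first vertex, or in two consecutive vertices. Hence $P\cap M_\ell$ is spanned by a chain of elements of $S$ with consecutive products $\pm1$. We count $z_1$ and $z_9$ as belonging to the first two lines. The chain of the first line then ends in a neighbour of $h_1$, so it lies in $P'$. For any $j\in\{1,\dots,k\}\setminus\{u_1-1,u_1\}$, the vertices with first coordinate $j$ on completed lines form a connected subset of $\Omega\setminus Y$. Thus all the chains lie in $P'$. If $u_1\ge3$, the part of the current line in $\Omega\setminus Y$ is joined to an earlier line at first coordinate $1$, so its roots lie in $P'$ as well.

For $w,w'\in Y$, write $w\equiv w'$ if $\delta_w-\delta_{w'}\in P'$. We have shown this for vertices on the same line. By \eqref{eq:rule}, it holds for adjacent $w,w'$ whenever some $z\in\Omega\setminus Y$ is adjacent to exactly one of them. We use the following choices.
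\begin{itemize}
\item If $u_1\ge3$ and $T\subsetneq J$, take $w=u-\eps_1-\eps_J$, $w'=u-\eps_1-\eps_T$ and $z=w'-\eps_1$.
\item If $u_1\le2$ and $\emptyset\ne T\subsetneq J$, take $w=u-\eps_J$, $w'=u-\eps_T$ and $z=w+\eps_1$.
\item If $u_1=2$, the vertex $w'=u-\eps_1$ remains. If $u_i\ge3$ for some $i$, take $w=w'-\eps_i$ and $z=w-\eps_i$. Otherwise, since $u$ is not on the first two lines, $u_i=2$ for some $i\ge3$. Take $w=w'-\eps_i$ and $z=w+\eps_2$.
\end{itemize}
All vertices of $Y$ are therefore equivalent, and $P'=P$.
\end{proof}

\subsection{Recovering reflections from translations}
\begin{lemma}\label{lem:word}
Let $r,t$ be commuting involutions in a group. If $tbt=b^{-1}$ and $(rbt)^3=1$, then $t=rbrb^{-1}rb$.
\end{lemma}
\begin{proof}
We have $(rbt)^3=rbr\,(tbt)\,rbt=rbrb^{-1}rb\,t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
First let $B=\Delta[1,k]$. The vertex $\langle3,5\rangle$ has exactly one neighbour in $O$, namely $h_4$. Let $r$ be its generator. Its root has product $\pm1$ with $\delta_{h_1}+\theta$. The corresponding two reflections have a product of order $3$ in the Coxeter group of $O\cup\{\langle3,5\rangle\}$, because the geometric representation is faithful. Hence $(r\,a(\delta_{h_1})\,t_{h_1})^3=1$ in $G$, and Lemma \ref{lem:word} applies with $t=t_{h_1}$ and $b=a(\delta_{h_1})$.

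The set $B'=B\cup\{z_1,h_1\}$ is connected, and $G_{B'}$ commutes with $r$. For each $v\in B$, some element of $G_{B'}$ carries $t_{h_1}$ to $t_v$ and $\delta_{h_1}$ to $\delta_v$. By Lemma \ref{lem:slab}, we obtain
\[
gt_vg^{-1}=r\,a(g\delta_v)\,r\,a(g\delta_v)^{-1}\,r\,a(g\delta_v)\qquad(g\in G_B,\ v\in B).
\]
This proves the proposition for $\Delta[1,k]$. In particular, two conjugates of generators in $G[1,k]$ commute if their roots are orthogonal.

The map $\iota(v)=(d,\dots,d)-v$ is an automorphism of $\Delta$. It carries the nonagon into $\Delta[1,k]$, so the elements $t_{\iota(v)}$ satisfy (R3), as well as (R1) and (R2). Thus $\iota$ induces an automorphism of $G$, and the case $B=\Delta[5,d-1]$ follows.
\end{proof}

\section{Centrality of the Kernel}\label{sec:central}
In this section we prove Theorem \ref{thm:central}. Let $B$ be one of the two slabs in Proposition \ref{prop:rigid}. By that proposition and Theorem \ref{thm:ebeling}, each $\delta\in R(M_B)$ determines an element $t_\delta\in G_B$, and
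\begin{equation}\label{eq:rigid}
gt_\delta g^{-1}=t_{g\delta},\qquad t_{-\delta}=t_\delta\qquad(g\in G_B).
\end{equation}
In particular, $t_\alpha$ and $t_\beta$ commute if $(\alpha,\beta)=0$, and $(t_\alpha t_\beta)^3=1$ if $(\alpha,\beta)=\pm1$. If $\Lambda\subset M_B$ contains a block lattice, put
\[
G(\Lambda)=\langle t_\delta:\delta\in R(\Lambda)\rangle.
\]
By Theorem \ref{thm:ebeling} and \eqref{eq:rigid}, this group is generated by the $t_\delta$ with $\delta$ in any full subset of $\Lambda$.

Set
\[
M_1=M[1,d-8],\qquad M_2=M[8,d-1],\qquad M_0=M[8,d-8].
\]
We use the first slab for $M_1$ and its sublattices, and the second for $M_2$. The two definitions of $t_\delta$ agree on $R(M_0)$, which is a single orbit of $G[8,d-8]$.

Consider the three blocks with $v_1\in\{9,10\}$, with $v_3=1$, $3$ and $5$ respectively, and with $v_i=1$ for $i>3$. Their lattices are mutually orthogonal. Let $\Lambda_*\subset M_0$ be their sum, which is unimodular and contains $H^{\oplus6}$. Choose pairwise orthogonal hyperbolic pairs $\eta_1=(e,f),\eta_2,\eta_3,\eta_4$ in the sum of the first two block lattices.

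For $\Lambda\supset\Lambda_*$, let $\Lambda'$ and $\Lambda''$ be the orthogonal complements in $\Lambda$ of $\eta_1$ and of $\eta_1,\eta_2$. Both contain the third block lattice. Define
\[
G'=\langle G(M_1'),G(M_2')\rangle,\qquad G''=\langle G(M_1''),G(M_2'')\rangle.
\]
Since $M'=M_1'+M_2'$, Lemma \ref{lem:full} and Theorem \ref{thm:ebeling} show that $G'$ maps onto $\Os(M')$, the stabilizer of $\eta_1$ in $\Os(M)$. In the same way, $G''$ maps onto $\Os(M'')$.

\subsection{The stabilizer of a hyperbolic pair}
We first lift the Eichler transvections along $e$ to $G$.

\begin{lemma}\label{lem:eichler}
There is a $G'$-equivariant homomorphism $T:M'\to G$ with $T(\delta)=t_{\delta+e}t_\delta$ for all $\delta\in R(M_i')$, $i=1,2$.
\end{lemma}
\begin{proof}
We begin with $M_1'$. Let $E$ be the lattice of a block with $v_1\in\{d-6,d-5\}$. It is orthogonal to $M_1$. Choose a hyperbolic pair $(e_0,f_0)$ spanning a summand $H$ of $E$, and put $b_v=t_{\delta_v+e_0}t_v$ for $v\in\Delta[1,d-8]$. Then $t_vb_vt_v=b_v^{-1}$.

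If $v\ne w$ are non-adjacent, then $b_v$ commutes with $t_w$ and $b_w$ by \eqref{eq:rigid}. If they are adjacent, then $\delta_v,\delta_w,e_0$ span an affine root system of type $\widetilde A_2$. By \eqref{eq:rigid}, the assignment $s_\delta\mapsto t_\delta$ defines a homomorphism on its Weyl group. Hence $b_v$ commutes with $b_w$, and $t_wb_vt_w=b_vb_w^{-1}$. It follows that $\delta_v\mapsto b_v$ is a translation on $\Delta[1,d-8]$. By equivariance, it sends every $\delta\in R(M_1)$ to $t_{\delta+e_0}t_\delta$.

The lattice $\Lambda=\Z e+\Z f+E$ is unimodular and orthogonal to $M_1'$. Some element of $\Os(\Lambda)$ sends $e_0$ to $e$: exchange the two pairs, and correct the orientation in the other summand $H$ of $E$. Conjugating by a lift of this element to $G(\Lambda)$ gives a homomorphism $T_1:M_1'\to G$ with the required values. A block with $v_1\in\{5,6\}$ gives $T_2:M_2'\to G$ in the same way. By Lemma \ref{lem:full} and \eqref{eq:rigid}, $T_i$ is $G(M_i')$-equivariant, and $T_1=T_2$ on $M_0'$.

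Let $A_1=\Delta[1,7]$ and $A_2=\Delta[d-7,d-1]$. As abelian groups,
\[
M_i'=M_0'\oplus M_{A_i},\qquad M'=M_{A_1}\oplus M_0'\oplus M_{A_2}.
\]
The set $R(M_0')\cup\{\delta_v:v\in A_i\}$ is full in $M_i'$. Hence $G'$ is generated by $G(M_0')$ and the $t_v$ with $v\in A_1\cup A_2$. To combine $T_1$ and $T_2$ into an equivariant homomorphism, it now suffices to show that each of $t_v,t_{\delta_v+e}$ commutes with each of $t_w,t_{\delta_w+e}$, for $v\in A_1$ and $w\in A_2$.

By Theorem \ref{thm:ebeling}, $t_{\delta_v+e}\in G[1,10]$ and $t_{\delta_w+e}\in G[9,d-1]$. Three of the four commutations therefore follow from (R1). For the fourth, choose a vertex $u$ with $u_1=12$. Since $d\ge20$, we have $\delta_u+e\in R(M_0)$. Choose $g\in G[12,d-1]$ with $g\delta_u=\delta_w$. It fixes $e$, so
\[
t_{\delta_w+e}=g\,t_{\delta_u+e}\,g^{-1}.
\]
The element $t_{\delta_v+e}$ commutes with $g$ by (R1), and with $t_{\delta_u+e}$ by \eqref{eq:rigid}.
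\end{proof}

\begin{proposition}\label{prop:stab}
An element of $G'$ or of $G(\Lambda_*)$ that acts trivially on $M$ is central in $G$.
\end{proposition}
\begin{proof}
For $G(\Lambda_*)$, apply \eqref{eq:rigid} in both slabs. Now let $\kappa\in G'$ act trivially. It commutes with $T(M')$ by Lemma \ref{lem:eichler}. It also commutes with $r=t_{e+f}$, because every generator of $G'$ does.

For $\delta\in R(M_i')$ we have $(\delta+e,e+f)=1$. Lemma \ref{lem:word} therefore expresses $t_\delta$ as a word in $r$ and $T(\delta)$. So $\kappa$ commutes with $t_\delta$ and with $t_{\delta+e}$. The roots $e+f$, $\delta$ and $\delta+e$, for $\delta\in R(M_i')$, form a full set in $M_i$. Thus $\kappa$ centralizes $G(M_1)$ and $G(M_2)$, which generate $G$.
\end{proof}

\subsection{A covering argument}
\begin{proof}[Proof of Theorem \ref{thm:central}]
Let $C$ be the group of central elements of $G$ that act trivially on $M$, and denote images in $G/C$ by bars. We must show that $\overline G\to\Os(M)$ is injective. By Proposition \ref{prop:stab},
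\[
\overline{G'}\cong\Os(M'),\qquad\overline{G(\Lambda_*)}\cong\Os(\Lambda_*).
\]

Embed $S_3$ in $\Os(\Lambda_*)$, and hence in $\overline G$, by permuting $\eta_1,\eta_2,\eta_3$ and composing each odd permutation with the reflection in a fixed vector of square $-2$ in the span of $\eta_4$. The transposition $(23)$ lies in $\overline{G(\Lambda_*')}\subset\overline{G'}$. The transposition $s=(12)$ preserves $M_1''$ and $M_2''$, so it normalizes $\overline{G''}$ by \eqref{eq:rigid}. Moreover, $R(M_i')\cup sR(M_i')$ is full in $M_i$. Hence $\overline{G'}$ and $s$ generate $\overline G$.

In $\overline G/\overline{G'}$, let $x_1$ be the trivial coset, and put $x_2=(12)x_1$ and $x_3=(13)x_1$. The group $S_3$ permutes these three points. Let $\mathcal K$ be the simplicial complex formed by the $\overline G$-translates of $\{x_1,x_2,x_3\}$ and their faces. It is connected, since $\overline{G'}$ and $s$ generate $\overline G$. There is an equivariant map from $\mathcal K$ to the $2$-skeleton of $\mathcal H(M)$ that sends $x_j$ to $\eta_j$.

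We claim that this map is a covering. The neighbours of $x_1$ form the orbit $\overline{G'}x_2$. The stabilizer of $\eta_2$ in $\overline{G'}$ is $\overline{G''}=s\overline{G''}s^{-1}$, which fixes $x_2$. By Lemma \ref{lem:trans}, the neighbours of $x_1$ therefore map bijectively to those of $\eta_1$. By the same lemma, the triangles at $x_1$ map onto the triangles at $\eta_1$. They map injectively because a triangle is determined by its vertices. This proves the claim.

By Theorem \ref{thm:grw}, $\mathcal H(M)$ is simply connected, so the covering is an isomorphism. An element of $\overline G$ that acts trivially on $M$ fixes $\eta_1$, and hence $x_1$. It thus lies in $\overline{G'}$ and is trivial.
\end{proof}

\section{The Monodromy Kernel of Projective Hypersurfaces}\label{sec:proj}
Let $n\ge2$ be even, and put $W=\pi_1(\U)/N$. The Gysin sequence gives an exact sequence
\[
0\longrightarrow H_{n-1}(X_\infty,\Z)\longrightarrow M\longrightarrow L\longrightarrow0,
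\]
which identifies $H_{n-1}(X_\infty,\Z)$ with the radical $\Rad$ of $M$. Both $\sigma^2$ and $\nu$ act trivially on $L$, so we have surjections $G\to W\to\Gamma$.

\subsection{The radical}
The group $\Os(M)$ is generated by reflections, so it fixes $\Rad$ pointwise. Its elements acting trivially on $L$ are the maps $1+\varphi$ with
\[
\varphi\in L\otimes\Rad\subset\operatorname{Hom}(L,\Rad).
\]

\begin{lemma}\label{lem:radical}
The kernel of $G\to W$ maps onto the subgroup $1+L\otimes\Rad$ of $\Os(M)$.
\end{lemma}
\begin{proof}
Let $\U^\circ\subset\U$ be the open set of hypersurfaces with smooth section at infinity, and let $q:\U^\circ\to\U_{d,n-1}$ be the map that takes this section. The group $\pi_1(\U^\circ)$ acts on $M$. Let $\Sigma\subset\pi_1(\U^\circ)$ be the subgroup generated by the $\sigma_v$.

We first show that $\Sigma$ is normal. A fibre of $q$ is the complement of the discriminant in the affine space of polynomials with a given leading form. This discriminant is finite over the quotient of the affine space by the constants. By the Zariski--van Kampen argument, the fundamental group of the fibre is generated by the loops in any line $\{F_1-c:c\in\mathbb C\}$ for which $F_1$ has $(d-1)^m$ distinct critical values. Taking $F_1$ generic and close to $F$, we see that $\Sigma$ is the image of the fundamental group of a general fibre. The map $q$ is a fibre bundle with connected fibres over a dense Zariski-open set, and the fundamental group of the preimage of that set surjects onto $\pi_1(\U^\circ)$. So $\Sigma$ is normal.

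Let $\tau$ lie in the kernel of $\pi_1(\U^\circ)\to\pi_1(\U)$. It acts trivially on $L$. Given $\varphi\in L\otimes\Rad$, choose $g\in\Sigma$ acting as $1+\varphi$. The commutator $\tau g\tau^{-1}g^{-1}$ lies in $\Sigma$, is trivial in $\pi_1(\U)$, and acts on $M$ as $1+(\tau-1)\circ\varphi$. Writing it as a word in the $\sigma_v$ gives an element of $\ker(G\to W)$ with the same action. It remains to show that the subgroups $(\tau-1)\Rad$ span $\Rad$.

Every one-nodal hypersurface in the hyperplane at infinity is the section of a smooth hypersurface. Moreover, $q$ is surjective on fundamental groups. Hence every Picard--Lefschetz transvection of $H_{n-1}(X_\infty,\Z)$ is induced by some $\tau$. The vanishing cycles span this group, and each has intersection number $\pm1$ with another. Each of them therefore lies in $(\tau-1)\Rad$ for some $\tau$.
\end{proof}

\subsection{Finiteness}
\begin{proof}[Proof of Theorem \ref{thm:main}]
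Let $\kappa\in\ker\rho/N$, and lift it to $G$. The lift acts on $M$ as an element of $1+L\otimes\Rad$. By Lemma \ref{lem:radical}, we can choose the lift to act trivially on $M$. It is then central by Theorem \ref{thm:central}. Thus $Z=\ker\rho/N$ is central in $W$, and there is an exact sequence
\[
H_2(\Gamma,\Z)\longrightarrow Z\longrightarrow H_1(W,\Z).
\]
The last group is finite, because $W$ is generated by finitely many involutions.

The group $\Gamma$ has finite index in $\Or(L)$ by \cite{Bea}, so $H_2(\Gamma,\Z)$ is finitely generated. The ten blocks with $v_1\in\{9,10\}$, $v_3=1,3,\dots,19$ and $v_i=1$ for $i>3$ show that $L$ has Witt index at least $20$. Degree $2$ then lies in the stable range of Borel's theorem \cite{Bor}. That is, the second real cohomology of a torsion-free finite-index subgroup of $\Gamma$ contained in the identity component is that of the compact dual symmetric space. This space is the Grassmannian of oriented $a$-planes in $\mathbb R^{a+b}$, where $(a,b)$ is the signature of $L$, and its second Betti number is zero for $a,b\ge3$. By transfer, $H_2(\Gamma,\Z)$ is finite. Hence $Z$ is finite.
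\end{proof}

We conclude with a consequence for the finite covers of $\U$ on which $\sigma^2$ and $\nu$ have trivial monodromy.

\begin{corollary}
The group $W$ has Kazhdan's property \textup{(T)}. Its profinite completion has an open subgroup isomorphic to a compact open subgroup of the finite adelic points of $\operatorname{Spin}(L\otimes\Q)$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, $W$ is a finite central extension of the higher-rank lattice $\Gamma$, so it has property (T). The map $\widehat W\to\widehat\Gamma$ has finite kernel, so it is injective on an open subgroup. A finite-index subgroup of $\Gamma$ is isomorphic to an arithmetic subgroup of $\operatorname{Spin}(L\otimes\Q)$. The latter has finite congruence kernel by Kneser \cite{Kne}, and its congruence closure is open by strong approximation.
\end{proof}

\end{document}
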